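\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The Threshold and the Exact Rate of Extinction\\ for Switched SIS Epidemiological Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the SIS model for a population of several groups, with infection and recovery rates that are switched in time. We prove that the disease free equilibrium is uniformly globally asymptotically stable if and only if the joint Lyapunov exponent of the linearisation is at most zero. The network may be reducible, the linearisation may be unstable, and the switching may be constrained, for instance by a dwell time. At the threshold we determine the worst-case prevalence in each group up to constant factors. The largest prevalence is of order $1/t$ exactly when the linearisation is stable. Otherwise it decays more slowly, and switching creates rates, such as $t^{-2/3}$, which no time-invariant or periodic model has.
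\end{abstract}

\section{Introduction}

This paper deals with extinction in compartmental SIS (susceptible-infective-susceptible) models whose parameters are switched in time. We locate the stability threshold of the disease free equilibrium (DFE) exactly, and we determine how fast the disease disappears at that threshold. The proofs combine a logarithmic change of variables with comparison arguments for positive systems.

The multi-group SIS model goes back to Lajmanovich and Yorke \cite{LY76}. With constant parameters and a strongly connected infection graph, the DFE is globally asymptotically stable precisely when the basic reproduction number is at most one; see also \cite{FIST07}. Graphs which are not strongly connected are treated in \cite{KBG16}. In practice, seasons, interventions and changes of behaviour alter the parameters in ways that are not known in advance. One then wants statements which hold for a whole class of switching signals.

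Our starting point is the work of Ait Rami, Bokharaie, Mason and Wirth \cite{ABMW14}. Their main theorem says that the DFE is uniformly globally asymptotically stable under arbitrary switching if the linearisation has an absolute norm as a nonstrict Lyapunov function. In terms of the joint Lyapunov exponent $\rho$ of the linearisation, this covers $\rho<0$, and it covers $\rho=0$ under an irreducibility assumption. It does not apply when $\rho=0$ and the linearisation is unstable, and it gives no rate at $\rho=0$. Later work has treated time-varying networks \cite{PBN18}, periodic models in discrete time \cite{GPSJ21}, and Markovian switching \cite{BS19}, including its critical case \cite{NS20}. We are not aware of a result that settles the general case $\rho=0$ for a class of deterministic signals, or that gives the rate of convergence there.

Rates are known for constant parameters, in a different language. The SIS equations also govern the survival probabilities of a multitype birth and death process. Foster and Ney \cite{FN76} showed that a chain of $h$ critical classes of types leads to decay like $t^{-2^{1-h}}$, and the same exponents appear in statistical physics \cite{THH98}. Time-dependent branching rates are studied in \cite{DHKP18}, under non-degeneracy assumptions. Under switching there is a new difficulty: at $\rho=0$ even a linear system can grow at a fractional or irregular rate \cite{CMS12,PJ15,Mor21,VM22}.

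Our main result is Theorem~\ref{t:main}. It holds for every bounded parameter set, with no irreducibility assumption, and for a wide range of constraints on the switching. It shows that $\rho\le0$ is necessary and sufficient for uniform global asymptotic stability. For $\rho=0$ it gives matching upper and lower bounds for the worst-case prevalence in each group, in terms of the linearisation alone. The same formula gives the worst-case endemic level just above the threshold. We deduce that the hypothesis of \cite{ABMW14} characterises the rate $1/t$. We also show that two modes can produce the rate $t^{-2/3}$, and that compact parameter sets produce every exponent in $(0,1]$. Finally, under the hypothesis of \cite{ABMW14} we obtain bounds with explicit constants, which are optimal when all recovery rates are equal.

The paper is organised as follows. Section~\ref{s:prelim} fixes notation and the classes of signals, and Section~\ref{s:problem} introduces the model. The necessary linear theory is developed in Section~\ref{s:linear}. The main theorem is proved in Section~\ref{s:dfe} and applied to explicit rates in Section~\ref{s:rates}. Section~\ref{s:per} concerns the behaviour above the threshold, and Section~\ref{s:concl} lists some open questions.

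\section{Preliminaries}\label{s:prelim}

Inequalities between vectors or matrices are meant entrywise, and $x\gg0$ means that all entries of $x$ are positive. We write $\one$ for a vector of ones, $e_j$ for the $j$th unit vector, and $x^2$ for the vector with entries $x_i^2$. Subvectors and submatrices are denoted by $x_K$ and $M_{KE}$. The symbol $\|\cdot\|$ stands for the maximum norm and its operator norm, so that $\|M\|=\|M\one\|$ for $M\ge0$. A norm $v$ is \emph{absolute} if $|x|\le|y|$ implies $v(x)\le v(y)$.

The letters $c,C$ denote positive constants which depend only on the parameter set and the class of signals, and which may change from line to line. We write $f\asymp g$ for $cg\le f\le Cg$. For functions of time this is required for times at least $1$.

\medskip\noindent\emph{Positive Systems}

A matrix is \emph{Metzler} if its off-diagonal entries are nonnegative. Let $M(\cdot)$ be a measurable, locally bounded, Metzler valued function, and let $\Phi_M(t,s)$, $t\ge s$, be the evolution operator of $\dot z=M(t)z$. The following standard facts will be used freely; see \cite{Smi95} for background. The operator $\Phi_M$ is nonnegative with positive diagonal, and $M\le M'$ implies $\Phi_M\le\Phi_{M'}$. For $i\ne j$, the entry $\Phi_M(t,s)_{ij}$ is positive if $M_{ij}>0$ on a subset of $[s,t]$ of positive measure. If $w$ is absolutely continuous and $\dot w\le Mw+r$ almost everywhere, then
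\begin{equation}\label{e:comp}
w(t)\le\Phi_M(t,s)w(s)+\int_s^t\Phi_M(t,u)r(u)\,du .
\end{equation}

\noindent\emph{Switched Systems}

Let $\PP$ be a bounded set of parameters. A \emph{switching signal} is a measurable map $\sigma:\RR_+\to\PP$. The set of all signals is $\overline\Sc$. Its subset $\Sc$ consists of the right-continuous piecewise constant signals whose discontinuities are separated by some positive distance.

\begin{definition}
A nonempty set $\UU\subset\overline\Sc$ is \emph{admissible} if the following hold.
\begin{enumerate}[(S1)]
\item If $\sigma\in\UU$ and $s\ge0$, then $\sigma(s+\cdot)\in\UU$.
\item There is an $L\ge0$ such that for all $\sigma_1,\sigma_2\in\UU$ and $t\ge0$ there are $\sigma\in\UU$ and $\ell\in[0,L]$ with $\sigma=\sigma_1$ on $[0,t)$ and $\sigma(t+\ell+\cdot)=\sigma_2$.
\end{enumerate}
\end{definition}

Condition (S2) is a form of the specification property of ergodic theory. The sets $\Sc$ and $\overline\Sc$ are admissible with $L=0$. So is the set of piecewise constant signals with a prescribed dwell time $\tau$, with $L=2\tau$: hold the last value of $\sigma_1$ and then the first value of $\sigma_2$, each for time $\tau$. Further examples are the signals with a prescribed Lipschitz constant when $\PP$ is convex, and the translates of one periodic or constant signal.

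Let $x(t,x^0,\sigma)$ denote the solutions of a switched system on $\RR^n_+$, and put
\[
\beta(r,t)=\sup\{\|x(t,x^0,\sigma)\| : x^0\ge0,\ \|x^0\|\le r,\ \sigma\in\UU\}.
\]
The origin is \emph{uniformly stable} if $\sup_t\beta(r,t)$ is finite for all $r$ and tends to $0$ as $r\to0$. It is \emph{uniformly globally asymptotically stable} (UGAS) if in addition $\beta(r,t)\to0$ as $t\to\infty$, for each $r$. This is equivalent to the usual estimate by a $\mathcal{KL}$ function.

\section{Problem Description}\label{s:problem}

The population consists of $n$ groups, and $x_i$ is the infected fraction of group $i$. The elements of $\PP$ are pairs $(D,B)$, where the diagonal matrix $D$ contains the recovery rates and $B\ge0$ contains the infection rates. We assume throughout that
\[
dI\le D\le\bar dI,\qquad \|B\|\le b\qquad\text{for all }(D,B)\in\PP,
\]
with constants $0<d\le\bar d$ and $b\ge1$, and that $\UU$ is admissible. The setting of \cite{ABMW14} is that of a finite set $\PP$, with $\UU=\Sc$ or $\UU=\overline\Sc$. Writing $A=B-D$, the switched SIS model is
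\begin{equation}\label{e:sis}
\dot x=A_{\sigma(t)}x-\diag(x)B_{\sigma(t)}x,\qquad\sigma\in\UU .
\end{equation}
We often omit the index $\sigma(t)$. Both $\RR^n_+$ and $\Sigma_n=[0,1]^n$ are forward invariant. On $\RR^n_+$ we have $\dot x\le Bx$, and $\dot x_i\le-dx_i$ whenever $x_i\ge1$. Hence
\begin{equation}\label{e:apriori}
\|x(t)\|\le e^{bt}\|x^0\|,\qquad\|x(t)\|\le\max\{1,e^{-dt}\|x^0\|\}.
\end{equation}

In order to cross the threshold we also lower all recovery rates by $\delta\in[0,d/2]$, which gives
\begin{equation}\label{e:sisd}
\dot x=(A_{\sigma(t)}+\delta I)x-\diag(x)B_{\sigma(t)}x .
\end{equation}
The \emph{worst-case prevalence} in group $i$ is
\[
P_i(t,\delta)=\sup\{x_i(t): x\text{ solves \eqref{e:sisd}},\ x(0)\in\Sigma_n,\ \sigma\in\UU\}.
\]
By (S1) and the invariance of $\Sigma_n$, it is nonincreasing in $t$. We put $P_i(t)=P_i(t,0)$ and $P(t)=\max_iP_i(t)$.

The linearisation of \eqref{e:sis} at the DFE $x=0$ is $\dot z=A_{\sigma(t)}z$. Its evolution operator is $\Phi_\sigma(t,s)$, and $\Phi_\sigma(t)=\Phi_\sigma(t,0)$. By (S1) and subadditivity, the \emph{joint Lyapunov exponent}
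\begin{equation}\label{e:rho}
\rho=\lim_{t\to\infty}\frac1t\log\sup_{\sigma\in\UU}\|\Phi_\sigma(t)\|=\inf_{t>0}\frac1t\log\sup_{\sigma\in\UU}\|\Phi_\sigma(t)\|
\end{equation}
exists, and for each $\lambda>\rho$ there is a $C_\lambda$ with $\|\Phi_\sigma(t,s)\|\le C_\lambda e^{\lambda(t-s)}$. For comparison we recall Theorem~5.1 of \cite{ABMW14}. It is not used below.

\begin{theorem}\label{t:old}
Let $\PP$ be finite and $\UU=\overline\Sc$. If there is an absolute norm $v$ with $v(\Phi_\sigma(t)z)\le v(z)$ for all $\sigma,t,z$, then the DFE of \eqref{e:sis} is UGAS.
\end{theorem}

Such a norm exists exactly when the linearisation is uniformly stable, since one may then take $v(z)=\sup_{\sigma,t}\|\Phi_\sigma(t)|z|\,\|$.

\section{Positive linear switched systems}\label{s:linear}

In this section we associate with the linearisation a vector $\kappa(\eps)$, which will turn out to be the size of the epidemic at time $1/\eps$. For $\kappa\in\RR^n_+$, let $\Phi^\kappa_\sigma$ be the evolution operator of the \emph{damped} system $\dot z=(A_{\sigma(t)}-\diag(\kappa))z$. Then
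\begin{equation}\label{e:floor}
\Phi_\sigma(t,s)\ge\Phi_\sigma^\kappa(t,s)\ge e^{-\|\kappa\|(t-s)}\Phi_\sigma(t,s)\ge e^{-(\bar d+\|\kappa\|)(t-s)}I .
\end{equation}

For $i\ne j$ we draw an edge $j\to i$ if, for some $\sigma\in\UU$, the entry $(B_{\sigma(t)})_{ij}$ is positive on a set of times of positive measure. We write $j\preceq i$ if $j=i$ or there is a path from $j$ to $i$. Let $J_{ij}=1$ if $j\preceq i$, and $J_{ij}=0$ otherwise. If $J_{ij}=0$, then $\Phi^\kappa_\sigma(t,s)_{ij}=0$.

The strongly connected components of this graph are called \emph{classes}. They are partially ordered by $\preceq$, and $A_{\sigma(t)}$ is block triangular with respect to them for almost all $t$. For a class $K$, the block $\Phi_{\sigma,K}=(\Phi_\sigma)_{KK}$ is therefore the evolution operator of $(A_{\sigma(t)})_{KK}$. Its exponent $\rho_K$ is defined as in \eqref{e:rho}.

The first lemma joins two trajectories at a bounded cost.

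\begin{lemma}\label{l:glue}
For each $R\ge0$ there are $\gamma,L'>0$ with the following property. Given $\sigma_1,\sigma_2\in\UU$ and $t_1,t_2\ge0$, there are $\sigma\in\UU$, equal to $\sigma_1$ on $[0,t_1)$, and $t\in[t_1+t_2,t_1+t_2+L']$ such that
\[
\Phi^\kappa_\sigma(t,t_1)\ge\gamma\,\Phi^\kappa_{\sigma_2}(t_2)\,J\qquad\text{for all }0\le\kappa\le R\one .
\]
\end{lemma}

\begin{proof}
For each edge $j\to i$ choose a finite piece of a signal over which the $(i,j)$ entry of the evolution operator is positive. Join these pieces by (S2), running $n$ times through the list of edges. All factors in the resulting product have positive diagonals. So we obtain $\sigma_*\in\UU$, $T_*\ge0$ and $\gamma_*>0$ with $\Phi_{\sigma_*}(T_*)\ge\gamma_*J$.

Now use (S2) twice to join $\sigma_1|_{[0,t_1)}$, $\sigma_*|_{[0,T_*)}$ and $\sigma_2$, in this order. By \eqref{e:floor} the claim holds with any positive $L'\ge T_*+2L$ and $\gamma=\gamma_*e^{-RT_*-2L(\bar d+R)}$.
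\end{proof}

The next proof adapts the boundedness argument of \cite[Proposition~4.1]{ABMW14} to admissible sets of signals.

\begin{lemma}\label{l:block}
There is a $C_0\ge1$ such that $\|\Phi_{\sigma,K}(t,s)\|\le C_0e^{\rho_K(t-s)}$ for all classes $K$, all $\sigma\in\UU$ and $t\ge s\ge0$. Moreover, $\rho=\max_K\rho_K$. If $W$ is a union of classes with $\rho_K<0$, then the evolution operator of $(A_{\sigma(t)})_{WW}$ has norm at most $Ce^{-c(t-s)}$.
\end{lemma}

\begin{proof}
By (S1) we may take $s=0$. Put $M=\Phi_{\sigma,K}(t)$ and $a=\one^\top M\one$, and note that $J_{KK}=\one\one^\top$. Applying Lemma~\ref{l:glue} $k-1$ times with $R=0$, we find $\sigma'\in\UU$ and $t'\in[kt,kt+kL']$ with $\Phi_{\sigma',K}(t')\ge(\gamma M\one\one^\top)^{k-1}M$. Summing the entries gives, for every $\lambda>\rho_K$,
\[
\gamma^{k-1}a^k\le nC_\lambda e^{\lambda t'}\le nC_\lambda e^{k(\lambda t+|\lambda|L')} .
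\]
Take $k$th roots, let $k\to\infty$ and then $\lambda\downarrow\rho_K$. This yields $\gamma a\le e^{\rho_Kt+|\rho_K|L'}$, which is the first claim.

If the diagonal blocks of a block triangular system obey this estimate with exponents at most $\lambda$, then variation of constants, applied block by block, bounds the whole evolution operator by $C(1+t-s)^{n-1}e^{\lambda(t-s)}$. The other two claims follow, since clearly $\rho_K\le\rho$.
\end{proof}

For the rest of this section let $\rho\le0$. A class $K$ is \emph{critical} if $\rho_K=0$. The \emph{height} $h_i$ of group $i$ is the largest number of critical classes that meet a single path ending in $i$. If $h_i=0$, then no $j\preceq i$ lies in a critical class, and Lemma~\ref{l:block} gives
\begin{equation}\label{e:h0}
(\Phi_\sigma(t)\one)_i\le Ce^{-ct}\qquad(h_i=0).
\end{equation}

For $\kappa\gg0$ we define the largest amplification that the damped system can produce at or upstream of $i$:
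\begin{equation}\label{e:Gamma}
\Gamma_i(\kappa)=\sup\{(\Phi^\kappa_\sigma(t)\one)_j : j\preceq i,\ t\ge0,\ \sigma\in\UU\}.
\end{equation}
It is at least $1$, and it is finite because $\rho\le0$.

\begin{proposition}\label{p:kappa}
For each $\eps>0$ the equation
\begin{equation}\label{e:fix}
\kappa=\eps\,\Gamma(\kappa)
\end{equation}
has a unique solution $\kappa=\kappa(\eps)\gg0$, and $\kappa_j\le\kappa_i$ whenever $j\preceq i$. On $(0,1]$ the solution is continuous in $\eps$ and satisfies
\begin{equation}\label{e:kbound}
\eps\le\kappa_i(\eps)\le C\eps^{\theta_i},\qquad\theta_i=\min\{1,2^{1-h_i}\}.
\end{equation}
\end{proposition}

\begin{proof}
The map $\Gamma$ is continuous. Indeed, for $\kappa$ in a compact subset of the open orthant, $\Phi_\sigma^\kappa(t)$ decays exponentially at a uniform rate, so only times $t\le T$ matter in \eqref{e:Gamma}, for a fixed $T$. For these times $\Phi^{\kappa}_\sigma(t)\le e^{T\|\kappa-\kappa'\|}\Phi^{\kappa'}_\sigma(t)$.

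We have $\Gamma_j\le\Gamma_i$ for $j\preceq i$. So a solution of \eqref{e:fix} is at least $\eps\one$, is monotone along $\preceq$, and is constant on classes. Further, $\Gamma_i$ is nonincreasing and depends only on the $\kappa_j$ with $j\preceq i$. Go through the classes in an order compatible with $\preceq$. Once the earlier values are known, the value $r$ on the next class must solve $r=\eps\varphi(r)$, where $\varphi\ge1$ is continuous and nonincreasing on $(0,\infty)$. This equation has exactly one solution.

To prove the upper bound, fix a class $K$ and let $r$ be the value of $\kappa$ on $K$. Let $E$ be the set of groups outside $K$ from which $K$ can be reached, and put $q=\max_{j\in E}\kappa_j$, with $q=0$ if $E$ is empty. The function $z(t)=\Phi^\kappa_\sigma(t)\one$ satisfies $\|z_E\|\le q/\eps$ and
\begin{equation}\label{e:vc}
z_K(t)=e^{-rt}\Phi_{\sigma,K}(t)\one+\int_0^te^{-r(t-s)}\Phi_{\sigma,K}(t,s)(B_{\sigma(s)})_{KE}\,z_E(s)\,ds .
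\end{equation}
By \eqref{e:fix} and Lemma~\ref{l:block},
\[
r=\max\Bigl\{q,\ \eps\sup_{\sigma,t}\|z_K(t)\|\Bigr\}\le\max\Bigl\{q,\ C\eps+\frac{Cq}{r+|\rho_K|}\Bigr\}.
\]
Consequently
\begin{equation}\label{e:rec}
r\le C(\eps+q)\quad\text{if $K$ is not critical},\qquad r\le C(\eps+q+\sqrt q\,)\quad\text{if $K$ is critical}.
\end{equation}
If $K$ is critical of height $1$, then $z_E$ decays exponentially by \eqref{e:h0}, and \eqref{e:vc} gives the better bound $r\le\max\{q,C\eps\}$. The heights in $E$ never exceed that of $K$, and they are strictly smaller if $K$ is critical. So \eqref{e:kbound} follows by induction over the classes. Continuity in $\eps$ follows from \eqref{e:kbound}, uniqueness and the continuity of $\Gamma$.
\end{proof}

The next two lemmas supply the upper and the lower bound of the main theorem. In both, $0<\eps\le1$ and $\kappa=\kappa(\eps)$. By \eqref{e:kbound}, Lemma~\ref{l:glue} applies with an $R$ that does not depend on $\eps$.

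\begin{lemma}\label{l:gain}
For all $\sigma\in\UU$, $t\ge s\ge0$ and all $i,j$,
\begin{equation}\label{e:gain}
\Phi^\kappa_\sigma(t,s)_{ij}\,\kappa_j\le C\kappa_i,\qquad\int_0^t\Phi_\sigma^{2\kappa}(t,s)\,\kappa^2\,ds\le C\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Choose $l\preceq j$, $\sigma_1$ and $t_1$ with $(\Phi^\kappa_{\sigma_1}(t_1)\one)_l\ge\Gamma_j(\kappa)/2$. Lemma~\ref{l:glue}, with $\sigma_2=\sigma(s+\cdot)$ and $t_2=t-s$, provides $\sigma'$ and $t'$ with $\Phi^\kappa_{\sigma'}(t')\ge\gamma\,\Phi^\kappa_\sigma(t,s)J\Phi^\kappa_{\sigma_1}(t_1)$. Hence $\Gamma_i(\kappa)\ge\gamma\,\Phi^\kappa_\sigma(t,s)_{ij}\Gamma_j(\kappa)/2$. Multiplication by $\eps$ gives the first inequality.

A solution starting in $e_j$ is supported on the groups $l\succeq j$, and there $2\kappa_l\ge\kappa_l+\kappa_j$. Therefore
\[
\Phi^{2\kappa}_\sigma(t,s)_{ij}\,\kappa_j^2\le e^{-\kappa_j(t-s)}\Phi^\kappa_\sigma(t,s)_{ij}\,\kappa_j^2\le C\kappa_i\,\kappa_je^{-\kappa_j(t-s)} .
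\]
Integrate over $s$ and sum over $j$.
\end{proof}

\begin{lemma}\label{l:source}
Let $h_i\ge1$, and define
\[
G_i=\sup\{\Phi_\sigma^\kappa(t)_{kj} : k\preceq i,\ j\text{ in a critical class},\ t\ge0,\ \sigma\in\UU\}.
\]
Then $\kappa_i\le C\eps G_i$.
\end{lemma}

\begin{proof}
Taking $t=0$ and $k=j$ shows that $G_i\ge1$. Let $W$ be the union of the classes that are not critical. Let $u(t)$ vanish outside $W$ and solve $\dot u_W=(A-\diag(\kappa))_{WW}u_W$ with $u_W(0)=\one$. By Lemma~\ref{l:block}, $\|u(t)\|\le Ce^{-ct}$. The difference $\Phi_\sigma^\kappa(t)\one-u(t)$ solves the damped system with initial value $\sum_{j\notin W}e_j$ and forcing term $\sum_{j\notin W}(Bu)_je_j$. Variation of constants gives, for $k\preceq i$,
\[
(\Phi^\kappa_\sigma(t)\one)_k\le C+nG_i\Bigl(1+\int_0^\infty bCe^{-cs}\,ds\Bigr).
\]
Thus $\Gamma_i(\kappa)\le CG_i$, and the claim follows from \eqref{e:fix}.
\end{proof}

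\section{Global Asymptotic Stability of the Disease Free Equilibrium}\label{s:dfe}

We return to the nonlinear model, beginning with two comparison results. The substitution in the first was used for the SI model in \cite{LTE19}. When there is recovery, it trades the infection term $\diag(x)Bx$, which may vanish in some groups, for a quadratic loss in every group.

\begin{lemma}\label{l:log}
Let $x$ solve \eqref{e:sisd} with $0\le x(0)\ll\one$. Then $x(t)\ll\one$ for all $t$, and $y_i=-\log(1-x_i)$ satisfies $y\ge x$ and
\begin{equation}\label{e:log}
\dot y_i=(Bx)_i-(D_{ii}-\delta)(e^{y_i}-1)\le(Ay)_i+\delta y_i-\frac{d-\delta}2\,y_i^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $\frac{d}{dt}(1-x_i)\ge-b(1-x_i)$. Dividing the $i$th equation of \eqref{e:sisd} by $1-x_i$ gives the identity in \eqref{e:log}. For the inequality use $x\le y$ and $e^{y_i}-1\ge y_i+y_i^2/2$.
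\end{proof}

\begin{lemma}\label{l:sub}
Let $x$ solve \eqref{e:sisd} in $\Sigma_n$. Let $\xi$ be absolutely continuous on $[t_0,t_1]$, with $\xi(t_0)\le x(t_0)$ and $\dot\xi\le(A+\delta I)\xi-\diag(\xi)B\xi$ almost everywhere. Then $\xi\le x$ on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
The difference $w=\xi-x$ satisfies $\dot w\le\bigl(\delta I-D+\diag(\one-x)B-\diag(B\xi)\bigr)w$. The matrix is Metzler, so \eqref{e:comp} applies.
\end{proof}

We can now state the main result. Recall that $\kappa(\eps)$ is the solution of \eqref{e:fix}.

\begin{theorem}\label{t:main}
Consider the switched SIS model \eqref{e:sis} with an admissible set of signals.
\begin{enumerate}[(i)]
\item The DFE is UGAS if and only if $\rho\le0$.
\item Let $\rho=0$ and $h_i\ge1$. For all $\delta\in[0,d/2]$ and $t>0$ with $\delta+1/t\le1$,
\begin{equation}\label{e:main}
c\,\kappa_i(\delta+1/t)\le P_i(t,\delta)\le C\,\kappa_i(\delta+1/t).
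\end{equation}
In particular, $c/t\le P_i(t)\le Ct^{-2^{1-h_i}}$ for $t\ge1$.
\item Let $\rho\le0$ and $h_i=0$. Then $P_i(t)\le Ce^{-ct}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) contains Theorem~\ref{t:old}, whose hypothesis implies $\rho\le0$. It goes further even for finite $\PP$ and arbitrary switching, because it allows the linearisation to be unstable. Part (ii) is new also under the hypothesis of Theorem~\ref{t:old}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:main}]
In Steps 1 to 3 we assume $\rho\le0$, fix $t$ and $\delta$ as in (ii), and put $\eps=\delta+1/t$ and $\kappa=\kappa(\eps)$.

\textbf{Step 1:} We prove the upper bound in \eqref{e:main} for all $i$, whatever the height. By continuous dependence on initial values we may assume $x(0)\ll\one$. Let $y$ be as in Lemma~\ref{l:log}. We have $(d-\delta)/2\ge d/4$, and $-\frac d4y_i^2\le-\lambda y_i+\lambda^2/d$ for every real $\lambda$. At time $s\in(0,t]$ we choose $\lambda=\delta+2\kappa_i+2/s$. Since $\kappa_i\ge\eps$,
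\[
s\lambda\le t(2\kappa_i+\delta+2/t)\le4t\kappa_i .
\]
By \eqref{e:log}, the function $w(s)=s^2y(s)$ therefore satisfies
\[
\dot w\le(A-2\diag(\kappa))w+\frac{16t^2}d\,\kappa^2,\qquad w(0)=0 .
\]
Now \eqref{e:comp} and Lemma~\ref{l:gain} give
\[
x(t)\le y(t)\le\frac{16}d\int_0^t\Phi^{2\kappa}_\sigma(t,s)\kappa^2\,ds\le C\kappa .
\]

\textbf{Step 2:} We show that every critical class $K$ can retain an infection of size $c\eps$ up to time $t$. Put $\eta=1/(bC_0)\le1$ and take any $x^0\in\Sigma_n$ with $x^0\ge\eta\eps\one$. Since $\rho_K=0$ is an infimum as in \eqref{e:rho}, there is a $\sigma_1\in\UU$ with $\|\Phi_{\sigma_1,K}(t)\|\ge1/2$. Let $\xi$ vanish outside $K$, and let
\[
\xi_K(s)=\eta\eps\,e^{-s/t}\,\Phi_{\sigma_1,K}(s)\one .
\]
Lemma~\ref{l:block} gives $\|B\xi\|\le\eps$. So for $l\in K$,
\[
\dot\xi_l=(A\xi)_l+\delta\xi_l-\eps\xi_l\le(A\xi)_l+\delta\xi_l-\xi_l(B\xi)_l .
\]
For $l\notin K$ the inequality of Lemma~\ref{l:sub} reads $0\le(B\xi)_l$, which is true. Hence the solution of \eqref{e:sisd} with data $x^0,\sigma_1$ satisfies
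\begin{equation}\label{e:seed}
x_l(t)\ge\eta'\eps\quad\text{for some }l\in K,\qquad\text{where }\eta'=\eta/(2e)\le1/b .
\end{equation}

\textbf{Step 3:} We amplify this infection. Let $h_i\ge1$. Choose $k\preceq i$, a group $j$ in a critical class $K$, and $\sigma_2,t_2$ with $\Phi^\kappa_{\sigma_2}(t_2)_{kj}\ge G_i/2$. Let $\sigma_1$ and $l$ be given by Step~2 for this class. Apply Lemma~\ref{l:glue} twice, the second time with a piece of length zero. We obtain $\sigma\in\UU$, equal to $\sigma_1$ on $[0,t)$, and $t'\ge t$ with $\Phi^\kappa_\sigma(t',t)\ge\gamma^2J\Phi^\kappa_{\sigma_2}(t_2)J$. As $J_{ik}=J_{jl}=1$,
\[
\Phi_\sigma^\kappa(t',t)_{il}\ge\gamma^2G_i/2 .
\]
For $s\ge t$ put $\xi(s)=\eta'\eps\,\Phi^\kappa_\sigma(s,t)e_l$. By (S1) and \eqref{e:fix}, $\xi\le\eta'\eps\Gamma(\kappa)=\eta'\kappa$. Since $\kappa$ is nondecreasing along edges, it follows that $B\xi\le\eta'b\kappa\le\kappa$ almost everywhere. Thus
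\[
\dot\xi=A\xi-\diag(\xi)\kappa\le(A+\delta I)\xi-\diag(\xi)B\xi .
\]
Let $x$ be the solution with data $x^0,\sigma$. By \eqref{e:seed}, $\xi(t)\le x(t)$. Lemmas~\ref{l:sub} and~\ref{l:source} now give
\begin{equation}\label{e:lower}
x_i(t')\ge\eta'\eps\gamma^2G_i/2\ge c\kappa_i .
\end{equation}
Since $P_i(t,\delta)\ge P_i(t',\delta)$, this proves \eqref{e:main}. The last assertion of (ii) follows from \eqref{e:kbound}.

\textbf{Step 4:} Let $\rho\le0$ and $\delta=0$. As $\dot x\le Ax$, part (iii) follows from \eqref{e:comp} and \eqref{e:h0}. By Step~1 and \eqref{e:kbound}, $P(t)\to0$. Given $a\in(0,1)$, choose $T$ with $P(T)\le a$. If $\|x^0\|\le ae^{-bT}$, then $\|x(t)\|\le a$ for $t\le T$ by \eqref{e:apriori}, and for $t\ge T$ by the choice of $T$. The second estimate in \eqref{e:apriori} shows that solutions starting in a bounded set stay bounded and enter $\Sigma_n$ within a common time. After that they tend to $0$ uniformly, by (S1). Hence the DFE is UGAS.

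\textbf{Step 5:} Let $\rho>0$ and $\delta=0$. Fix $\lambda\in(0,\rho)$ and let $0<r<\min\{1,\lambda/b\}$. The function $\xi(s)=re^{-\lambda s}\Phi_\sigma(s)\one$ satisfies the inequality of Lemma~\ref{l:sub} as long as $\|\xi\|\le\lambda/b$. By \eqref{e:rho} there is a $\sigma\in\UU$ for which $\|\xi\|$ reaches $\lambda/b$. At the first such time, the solution starting in $r\one$ has norm at least $\lambda/b$. Since $r$ can be arbitrarily small, the DFE is not uniformly stable.
\end{proof}

\begin{remark}
For $\UU=\overline\Sc$ the rate in (ii) is attained by a single signal, along a sequence of times. Start from $x^0=\one$, and suppose that the signal has been defined up to time $T$. Then $x(T)\gg0$, so Steps 2 and 3 can be restarted from $x(T)$ with any large $t$. By \eqref{e:lower} and Step~1, they extend the signal to a time $T+t'$ at which $x_i\ge cP_i(t)\ge cP_i(T+t')$. Repeating this gives a signal with $\limsup_{t\to\infty}x_i(t)/P_i(t)>0$.
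\end{remark}

Part (i) is false for sets of signals which are only shift invariant.

\begin{example}
Let $n=1$, $D=1$ and $B=1+a(t)$. For $T\ge0$ let $a(t)=(1+T-t)^{-1/2}$ for $t<T$, and $a(t)=0$ otherwise. These signals satisfy (S1), and $\rho=0$ because $0\le\int_0^ta\le2\sqrt t$. If $x(0)=1$, then $w=1/x-1$ solves $\dot w=1-aw$ with $w(0)=0$. Thus
\[
w(T)\le\int_0^\infty e^{-2(\sqrt{1+s}-1)}\,ds=\frac32 .
\]
So $P(T)\ge2/5$ for all $T$, and the DFE is not UGAS.
\end{example}

\begin{remark}[Epidemiological Interpretation]
Whether elimination is guaranteed depends only on the strongly connected parts of the contact network, each taken in isolation. One-way transmission between them cannot sustain the disease, but it can greatly delay its disappearance. Equation \eqref{e:fix} expresses a balance. A prevalence $\kappa_i$ depletes the susceptibles and so slows growth by a rate of order $\kappa_i$. The worst-case prevalence is the level at which a residual infection of size $1/t$, amplified under this damping, reproduces that same level.
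\end{remark}

\section{Rates of Extinction}\label{s:rates}

We now make \eqref{e:main} explicit. Let
\[
g(s)=\sup\{\|\Phi_\sigma(u)\| : 0\le u\le s,\ \sigma\in\UU\}
\]
be the growth function of the linearisation. It is continuous, nondecreasing and at least $1$. So the equation $\tau g(\tau)=t$ has a unique solution $\tau(t)\le t$, and $\tau(t)\to\infty$ as $t\to\infty$.

\begin{corollary}\label{c:growth}
Let $\rho=0$.
\begin{enumerate}[(i)]
\item $P(t)\ge c/\tau(t)$ for $t\ge1$. If all heights are at most $2$, then $P(t)\asymp1/\tau(t)$.
\item If the linearisation is uniformly stable, then $P(t)\asymp1/t$. Otherwise $tP(t)\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $\eps=1/t$ and $\kappa=\kappa(\eps)$. There is a critical class, so Theorem~\ref{t:main} and \eqref{e:kbound} give $P(t)\asymp\|\kappa\|$. Let $s=1/\|\kappa\|$. By \eqref{e:floor} and \eqref{e:fix}, $1/s\ge\eps g(s)/e$. Hence $(s/e)g(s/e)\le t$, that is, $s\le e\tau(t)$. This is the lower bound in (i).

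Suppose that all heights are at most $2$. On groups of height at most $1$ we have $\kappa_i\le C\eps\le C/\tau(t)$. By \eqref{e:rec} it remains to bound the value $r$ of $\kappa$ on a critical class $K$ of height $2$. In the notation of \eqref{e:vc} we then have $q\le C\eps$ and $\|z_E\|\le C$. Consider \eqref{e:vc} at a time $T$. An interval $[u,u']\subset[0,T]$ of length at most $1/r$ contributes to the integral the vector
\[
e^{-r(T-u')}\,\Phi_{\sigma,K}(T,u')\,\Phi_\sigma^\kappa(u',u)_{KE}\,z_E(u),
\]
whose norm is at most $Ce^{-r(T-u')}g(1/r)$. Divide $[0,T]$ into such intervals, working backwards from $T$, and sum the geometric series. This gives $\|z_K(T)\|\le Cg(1/r)$, so that $r\le C_1g(1/r)/t$ for a constant $C_1\ge1$. Therefore $(C_1/r)g(C_1/r)\ge t$, which means $r\le C_1/\tau(t)$.

For (ii), if $g$ is bounded then so is $\Gamma$, and $\|\kappa\|\asymp\eps$. If $g$ is unbounded, then $tP(t)\ge cg(\tau(t))\to\infty$ by (i).
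\end{proof}

It is asked in \cite{ABMW14}, for constant parameters, whether stability of the linearisation is also necessary for global asymptotic stability of the DFE. It is not. Corollary~\ref{c:growth} shows that, with or without switching, it is the exact condition for decay at least as fast as $1/t$.

The next result shows that the exponent $2^{1-h_i}$ in Theorem~\ref{t:main} cannot be improved. For constant parameters it recovers the exponents of \cite{FN76}.

\begin{corollary}\label{c:periodic}
Let $\UU$ consist of the translates of one periodic or constant signal $\sigma$, and let $\rho=0$. Then $P_i(t)\asymp t^{-2^{1-h_i}}$ whenever $h_i\ge1$.
\end{corollary}

\begin{proof}
Let $T$ be $n$ times a period of $\sigma$, and put $M=\Phi_\sigma(T)$. Then $M\ge cJ$. If $K$ is critical, $M_{KK}$ has spectral radius $1$, so the entries of each of its powers sum to at least $1$. Let $K'\preceq K$ be distinct critical classes. Since
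\[
(M^k)_{KK'}\ge\sum_{l=0}^{k-1}(M_{KK})^l\,M_{KK'}\,(M_{K'K'})^{k-1-l},
\]
some entry of $(M^k)_{KK'}$ is at least $ck$.

Let $r$ and $r'$ be the values of $\kappa(1/t)$ on $K$ and $K'$. The damping is at most $r$ on all groups that can reach $K$. So for $k=\lceil1/r\rceil$, some entry of $\Phi_\sigma^\kappa(kT)_{KK'}$ is at least $cke^{-rkT}\ge c/r$. The first inequality in \eqref{e:gain} gives $r\ge c\sqrt{r'}$. Iterating along a chain of $h_i$ critical classes, starting from $r'\ge1/t$, yields $\kappa_i(1/t)\ge ct^{-2^{1-h_i}}$. Now apply Theorem~\ref{t:main}.
\end{proof}

Under switching the exponent need not be a power of $1/2$.

\begin{example}[Two modes and the rate $t^{-2/3}$]\label{x:23}
Let $n=3$, $D=I$, and $B=A(u)+I$, where
\[
A(u)=\begin{pmatrix}-1&1+u&0\\1-u&-1&0\\u&0&0\end{pmatrix}.
\]
We allow arbitrary switching between the two modes $u=0$ and $u=1$. The classes are $\{1,2\}$ and $\{3\}$. We claim that $g(s)\asymp\sqrt s$.

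Let $z(s)=\Phi_\sigma(s)\one$ and $w=z_1-z_2$. Then
\[
\frac d{ds}(z_1^2+z_2^2)=-2w^2,\qquad\dot z_3=uz_1\le u(z_1+z_2)=\dot w+2w .
\]
The first identity gives $z_1,z_2\le\sqrt2$ and $\int_0^\infty w^2\le1$. By the Cauchy--Schwarz inequality, $z_3(s)\le1+\sqrt2+2\sqrt s$.

Conversely, let $s\ge1$ and $u=s^{-1/2}$. By the Lie product formula, $e^{sA(u)}$ is a limit of operators $\Phi_\sigma(s)$ with $\sigma\in\Sc$. The upper left block of $A(u)$ has the eigenvector $(1,\sqrt{(1-u)/(1+u)})^\top\le\one$, with eigenvalue $\sqrt{1-u^2}-1\ge-u^2$. Hence $(e^{sA(u)}\one)_3\ge use^{-u^2s}=\sqrt s/e$.

It follows that $\rho=0$ and $\tau(t)\asymp t^{2/3}$. Corollary~\ref{c:growth} gives
\[
P(t)\asymp t^{-2/3}.
\]
In contrast, $e^{sA(u)}$ is bounded in $s$ for each fixed $u\in[0,1]$. So each mode, and each fixed mixture of the two modes, has the rate $1/t$.
\end{example}

\begin{example}[All exponents]
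Let $p>1$, $n=2$, $D=I$, and
\[
A(u)=\begin{pmatrix}-u^p&0\\u&0\end{pmatrix},
\]
with arbitrary switching in $u\in[0,1]$. For $z(s)=\Phi_\sigma(s)\one$ we have $z_1\le1$ and $\int_0^\infty u^pz_1\le1$. H\"older's inequality gives $z_2(s)\le1+s^{1-1/p}$. The constant signal $u=s^{-1/p}$ gives $z_2(s)\ge s^{1-1/p}/e$. Thus $g(s)\asymp s^{1-1/p}$ and $P(t)\asymp t^{-p/(2p-1)}$. This realises every exponent in $(1/2,1)$.

Now append a group whose linearised equation is $\dot z_{n+1}=z_n$. By \eqref{e:rec}, $\kappa_{n+1}\le C\sqrt{\kappa_n}$. As $A_{nn}=0$, we have $\Phi^\kappa_\sigma(s)_{n+1,n}\ge se^{-\kappa_{n+1}s}$. Taking $s=1/\kappa_{n+1}$ in \eqref{e:gain} gives $\kappa_{n+1}\ge c\sqrt{\kappa_n}$. So the exponent is halved, and the step can be repeated. Together with Corollary~\ref{c:periodic}, this shows that $P(t)\asymp t^{-\theta}$ occurs for every $\theta\in(0,1]$ with a compact set $\PP$.
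\end{example}

Under the hypothesis of Theorem~\ref{t:old}, the constant in the upper bound can be given explicitly.

\begin{proposition}\label{p:const}
Let $\UU=\overline\Sc$, and let $v$ be an absolute norm with $v(\Phi_\sigma(t)z)\le v(z)$ for all $\sigma,t,z$. Every solution of \eqref{e:sis} in $\Sigma_n$ satisfies $v(x(t))\le2v(\one)/(dt)$ for $t>0$. If $D=dI$ throughout $\PP$, then
\begin{equation}\label{e:sharp}
v(x(t))\le\frac{v(\one)}{1+dt}.
\end{equation}
\end{proposition}

\begin{proof}
By continuity we may assume $x(0)\ll\one$. Let $y$ be as in Lemma~\ref{l:log}, with $\delta=0$. From $-\frac d2y_i^2\le-\frac2sy_i+\frac2{ds^2}$ we see that $w=s^2y$ satisfies $\dot w\le Aw+\frac2d\one$. By \eqref{e:comp}, $t^2v(y(t))\le2tv(\one)/d$, which proves the first claim.

For the second claim, rescale time so that $d=1$. For $s>0$ put
\[
m=\frac1{1+s},\qquad Y=-\log(1-m),\qquad z_i=m+(1-m)(y_i-Y).
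\]
Then $z\ge x$, because $z_i$ is the tangent at $Y$ of the concave function $x_i=1-e^{-y_i}$. Also $z(s)\to\one$ as $s\to0$. We use $\dot m=-m^2$, the identity in \eqref{e:log}, and $(1-m)e^{y_i}=e^{y_i-Y}\ge1+y_i-Y$. They give
\begin{align*}
\dot z_i&=m^2(y_i-Y)+(1-m)\dot y_i\\
&\le(1-m)(Bz)_i-m-(1-m^2)(y_i-Y)=(1-m)(Az)_i-2mz_i+m^2 .
\end{align*}
Hence $w=z/m^2$ satisfies $\dot w\le(1-m)Aw+\one$ and $w(0^+)=\one$. The evolution operator of $(1-m(s))A_{\sigma(s)}$ is that of the linearisation after a change of time, so it does not increase $v$. By \eqref{e:comp}, $v(w(t))\le(1+t)v(\one)$, and \eqref{e:sharp} follows.
\end{proof}

\begin{remark}
Equality holds in \eqref{e:sharp} if $x(0)=\one$ and $B\one=d\one$ in every mode. Suppose that $D=dI$ and that every $B$ is symmetric with largest eigenvalue at most $d$. Then $v$ may be taken to be the Euclidean norm, and the mean prevalence satisfies $\frac1n\sum_ix_i(t)\le1/(1+dt)$, however the network changes. For static undirected graphs a bound of this form was conjectured in \cite{PSPV24}.
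\end{remark}

\section{Persistence and Periodic Orbits}\label{s:per}

We finally look above the threshold. Letting $t\to\infty$ in \eqref{e:main} and using the continuity of $\kappa$, we obtain the size of the worst-case endemic state.

\begin{corollary}
Let $\rho=0$ and $h_i\ge1$. Then $\lim_{t\to\infty}P_i(t,\delta)\asymp\kappa_i(\delta)$, uniformly for $0<\delta<\min\{1,d/2\}$.
\end{corollary}

Under arbitrary switching, the failure of extinction is always witnessed by a periodic solution. In \cite[Theorem~6.2]{ABMW14} periodic orbits are obtained for irreducible modes, provided that a convex combination of the linearised modes has an eigenvalue with positive real part. The following criterion is necessary and sufficient, although the solution it provides may be constant or may vanish in some groups.

\begin{proposition}
Let $\UU=\Sc$ or $\UU=\overline\Sc$. Then $\rho>0$ if and only if \eqref{e:sis} has a nonzero periodic solution in $\Sigma_n$ for some periodic $\sigma\in\UU$.
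\end{proposition}

\begin{proof}
If $\rho\le0$, there is no such solution by Theorem~\ref{t:main}. Let $\rho>0$, and take $\gamma$ from Lemma~\ref{l:glue} with $R=0$. By Lemma~\ref{l:block} some class $K$ has $\rho_K>0$. So there are $l,j\in K$, $\sigma_1\in\UU$ and $t_1>0$ with $\Phi_{\sigma_1}(t_1)_{lj}>1/\gamma$. Lemma~\ref{l:glue} with $t_2=0$ gives $\sigma$ and $T$ with $\Phi_\sigma(T)_{jj}>1$.

Extend $\sigma|_{[0,T)}$ periodically, and let $Q:\Sigma_n\to\Sigma_n$ be the time $T$ map of \eqref{e:sis}. It is continuous, and it is order preserving by Lemma~\ref{l:sub}. Since $Q\ge0$ and $Q(re_j)=r\Phi_\sigma(T)e_j+O(r^2)$, we have $Q(re_j)\ge re_j$ for small $r>0$. The iterates of $re_j$ then increase to a nonzero fixed point of $Q$.
\end{proof}

\begin{remark}[Epidemiological Interpretation]
One function describes both the slow decay at the threshold and the onset of endemic behaviour above it. In Example~\ref{x:23}, a fall of $\delta$ in the recovery rates allows an endemic level of order $\delta^{2/3}$. An analysis of either mode on its own would predict a level of order $\delta$.
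\end{remark}

\section{Conclusion and Future Work}\label{s:concl}

For switched SIS models with an admissible set of signals, the condition $\rho\le0$ characterises uniform global asymptotic stability of the DFE. At the threshold, the worst-case prevalence is given up to constant factors by the solution of $\kappa=\Gamma(\kappa)/t$. Stability of the linearisation, which was the hypothesis in \cite{ABMW14}, turns out to decide whether the rate is $1/t$.

Several questions remain open. The function $\Gamma$ involves a supremum over all signals, and we have no efficient method for evaluating it in general. We do not know which exponents occur with finitely many modes, or whether the rate must then be a power of $t$; the irregular linear growth found in \cite{Mor21} suggests caution. It would also be interesting to know whether \eqref{e:sharp} holds when the recovery rates differ between the groups.

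\end{document}
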